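\documentclass[aps,twocolumn,amsmath,amssymb,floatfix,nofootinbib]{revtex4}
\begin{document}

\title{$\bar B^0$ and $\bar B^0_s$ decay into $D^0$ and $f_0(500)$, $f_0(980)$,
$a_0(980)$, $\kappa$:\\ absolute rates from chiral symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Final state interaction predicts the mass distributions of the light scalar
mesons in $\bar B^0$ and $\bar B^0_s$ decays into $D^0$ up to constants that
are fitted to the same decays. We determine these constants from the two-body
decays into $D^0\pi^0$, $D^0\eta$ and $D^0K^0$, with all weak topologies
included. In the limit of massless $u$ and $d$ quarks, chiral Ward identities
fix the $K\pi$ and $\pi\eta$ $S$ waves at threshold exactly, and they require
isospin 2 and 3/2 components that the hadronization of a $q\bar q$ pair cannot
give. Assuming pointlike production followed by rescattering of the light pair,
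they determine the $S$ and $P$ waves uniquely. With no input from three-body
$B$ decays we find a branching fraction of $1.05\times10^{-4}$ for the
$\pi^+\pi^-$ $S$ wave in the $f_0(500)$ region, where LHCb measures
$(1.12\pm0.24)\times10^{-4}$. The $\rho^0$ and $K^{*0}$ rates come out low by
factors of 2 and 1.5, which indicates the accuracy of the assumption. We also
give rates for $\pi^0\pi^0$, $\kappa$, $f_0(980)$, $a_0(980)$ and the Cabibbo
suppressed decay $\bar B^0_s\to D^0f_0(980)$.
\end{abstract}

\maketitle

\section{Introduction}

$B$ decays produce pairs of light mesons from sources of known flavor, and this
has made them a standard probe of the scalar resonances. The first example was
the contrast between $B^0_s\to J/\psi\pi^+\pi^-$, where the $f_0(980)$ stands
out, and $B^0\to J/\psi\pi^+\pi^-$, where the $f_0(500)$ does~\cite{lhcbpsi}.
It was explained in Ref.~\cite{liang} with the chiral unitary
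approach~\cite{npa}, in which the scalars arise from the interaction of two
pseudoscalars.

Liang, Xie and Oset~\cite{lxo} carried the idea over to decays into $D^0$. They
kept the internal emission diagram, hadronized its $q\bar q$ pair and let the
two mesons rescatter. This gives the $f_0(500)$, $f_0(980)$, $a_0(980)$ and
$\kappa$ distributions up to a constant $V_P$, and the vector mesons up to a
second constant $V'_P$. Both constants were fitted to the Belle data on
$\bar B^0\to D^0\pi^+\pi^-$~\cite{belle}. Their relative phase was left open,
and so was the rate of $\bar B^0_s\to D^0f_0(980)$, where several topologies
compete. LHCb has analyzed the $D^0\pi\pi$ and $D^0K\pi$ final
states~\cite{lhcbpipi,lhcbkpi,lhcbf0}.

Dispersion theory has since improved the treatment of the rescattering in $B$
decays~\cite{daub,alba,heuser}, but the production constants are still taken
from three-body data. The same holds for chiral descriptions of the $D\pi$
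system~\cite{du}, and flavor sum rules~\cite{hilbert} relate three-body
amplitudes only to each other. Perturbative QCD gives absolute rates, at the
price of model distribution amplitudes for the scalar system~\cite{zou,xing}.

A different source of information is the soft pion theorem, which relates
amplitudes with different numbers of pions. It was used long ago for
$K_{\ell3}$, $K_{\ell4}$ and $K\to3\pi$ decays~\cite{ct,weinberg,hara}. The
link between $S$ and $P$ waves that we find below is the analogue of Weinberg's
in $K_{\ell4}$. The theorem has served to fix a subtraction constant in
$K\to\pi\pi$~\cite{buchler}, and has been applied to
$B\to D^+D^-\pi^0$~\cite{colangelo}, to charmless decays~\cite{suzuki} and to
$B\to K\pi e^+e^-$~\cite{grinstein}. We know of no work in which it is used to
normalize scalar meson production in the present reactions.

That is our purpose here. We first derive exact values of the amplitudes at the
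soft points. We then show that, under a dynamical assumption of the kind made
in Refs.~\cite{lxo,daub,alba}, these values leave no free constant. Finally we
evaluate the rates and compare them with experiment.

\section{Formalism}

The weak Hamiltonian is linear in a flavor matrix $h$,
\begin{equation}
{\cal H}(h)\propto\sum_{a,b}h_{ab}\left[c_1(\bar cb)(\bar q_aq_b)
+c_2(\bar q_ab)(\bar cq_b)\right],
\end{equation}
where $q=(u,d,s)$ and all currents are left handed. Let $e_{ab}$ be the matrix
whose only nonzero element is a 1 in row $a$ and column $b$. The Cabibbo
favored decays have $h=e_{du}$, and the suppressed ones
$h=\tan\theta_c\,e_{su}$. A meson $\sum p_{ab}\,q_a\bar q_b$ is represented by
the matrix $p$. Thus $\pi^+=e_{ud}$, $K^0=e_{ds}$,
$\pi^0=(e_{uu}-e_{dd})/\sqrt2$ and, as in Ref.~\cite{lxo},
$\eta=(e_{uu}+e_{dd}-e_{ss})/\sqrt3$.

\subsection{$\bar B^0$ and $\bar B^0_s$ decay into $D^0$ and one pseudoscalar}

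We call $A_\pi$, $A_\eta$ and $A_K$ the amplitudes for $\bar B^0\to D^0\pi^0$,
$\bar B^0\to D^0\eta$ and $\bar B^0_s\to D^0K^0$. They will be our input.

Where $SU(3)$ is needed we use the general amplitude for $\bar B_i=b\bar q_i$,
$i=d,s$, to go into $D^0$ and an octet meson $m$,
\begin{equation}
\langle D^0m|{\cal H}(h)|\bar B_i\rangle
=\left[C\,m^\dagger h+E\,h\,m^\dagger\right]_{iu}.
\label{two}
\end{equation}
Here $C$ is internal emission and $E$ is $W$ exchange. The third invariant,
external emission, is proportional to $\delta_{iu}$ and drops out. With nonet
symmetry for the $\eta$,
\begin{equation}
A_\pi=\frac{E-C}{\sqrt2},\quad A_\eta=\frac{C+E}{\sqrt3},\quad A_K=C.
\end{equation}

\subsection{Decay into $D^0$ and two pseudoscalars, one of them soft}

A Goldstone boson $p$ is annihilated by the current
$J^\mu=\bar q\,p^\dagger\gamma^\mu\gamma_5q$, with
$\langle0|J^\mu|p(k)\rangle=i\sqrt2fk^\mu$ and $f=92.2$ MeV. Consider
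\begin{equation}
T^\mu=\int d^4x\,e^{ikx}\langle D^0m|T\,J^\mu(x){\cal H}(0)|\bar B\rangle .
\end{equation}
In the chiral limit the current is conserved, so for $k\to0$
\begin{equation}
-ik_\mu T^\mu\to\langle D^0m|[Q_5,{\cal H}]|\bar B\rangle ,
\label{ward}
\end{equation}
where $Q_5$ is its charge.

Only terms of $T^\mu$ of order $1/k$ survive on the left. One is the Goldstone
pole $-\sqrt2f\,t\,k^\mu/k^2$, where $t$ is the three-body amplitude. Others
could come from attaching the current to an external line, with an intermediate
particle of the same mass. There are none, because parity forbids an axial
transition between two pseudoscalars, and the $D^*$ and $B^*$ are not degenerate
with the $D$ and $B$.

On the right, ${\cal H}$ commutes with the right handed charges. Hence
$[Q_5,{\cal H}]=-[Q,{\cal H}]=-{\cal H}([p^\dagger,h])$, with $Q$ the vector
charge. Dropping a phase $i$ common to all channels, we obtain
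\begin{equation}
t\to\frac1{\sqrt2f}\,\langle D^0m|{\cal H}([p^\dagger,h])|\bar B\rangle .
\label{soft}
\end{equation}

For pions and $h=e_{du}$, isospin suffices to evaluate Eq.~(\ref{soft}). A soft
$\pi^+$ has $p^\dagger=e_{du}$, and the amplitude vanishes. A soft $\pi^0$ has
$[p^\dagger,h]=-\sqrt2\,h$, and gives the two-body amplitude times $-1/f$. For
a soft $\pi^-$, $Q$ is the isospin raising operator $I_+$. It annihilates
$\bar B^0$ and $\bar B^0_s$, while
\begin{equation}
I_-|D^0\pi^+\rangle=-\sqrt2\,|D^0\pi^0\rangle,\quad
I_-|D^0K^+\rangle=|D^0K^0\rangle .
\end{equation}
The limits are therefore $-A_\pi/f$ and $A_K/(\sqrt2f)$. No factorization or
choice of diagrams has entered these results.

For a soft $K^+$, $\bar K^0$ or $\eta$ the commutator is zero. For a soft $K^0$
it is $e_{su}$ and for a soft $K^-$ it is $-e_{ds}$, and we use
Eq.~(\ref{two}). Table~\ref{tab:soft} collects all the values.

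\begin{table}[t]
\caption{Limits $t^{(1)}$ and $t^{(2)}$ of the amplitude for
$\bar B\to D^0P_1P_2$ when $P_1$ or $P_2$ is soft. Entries with an asterisk need
chiral $SU(3)$, the others only chiral $SU(2)$.}
\label{tab:soft}
\begin{ruledtabular}
\begin{tabular}{cccc}
 & $P_1P_2$ & $t^{(1)}$ & $t^{(2)}$\\ \hline
$\bar B^0$ & $\pi^-\pi^+$ & $-A_\pi/f$ & $0$\\
 & $\pi^0\pi^0$ & $-A_\pi/f$ & $-A_\pi/f$\\
 & $\pi^0\eta$ & $-A_\eta/f$ & $0^{\,*}$\\
 & $K^0\bar K^0$ & $C/(\sqrt2f)^{\,*}$ & $0^{\,*}$\\
 & $K^-K^+$ & $-E/(\sqrt2f)^{\,*}$ & $0^{\,*}$\\
$\bar B^0_s$ & $\pi^-K^+$ & $A_K/(\sqrt2f)$ & $0^{\,*}$\\
 & $\pi^0K^0$ & $-A_K/f$ & $E/(2f)^{\,*}$
\end{tabular}
\end{ruledtabular}
\end{table}

Two consequences are exact for $m_u=m_d=0$. The first concerns the threshold.
In the $K\pi$ rest frame the pion momentum is $(s-m_K^2)/(2\sqrt s)$, where
$s=M_{\rm inv}^2$ is the squared mass of the pair. At threshold the pion is
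thus soft for every decay angle, and the limit (\ref{soft}) does not depend on
its direction. The same is true for $\pi\eta$. The $S$ waves must then satisfy
\begin{equation}
S_{\pi^-K^+}(m_K^2)=\frac{A_K}{\sqrt2f},\qquad
S_{\pi^0\eta}(m_\eta^2)=-\frac{A_\eta}{f}.
\label{ct}
\end{equation}
These relations of Callan--Treiman type normalize the partial waves that
contain the $\kappa$ and the $a_0(980)$.

The second concerns the isospin of the pair. We write
\begin{align}
t_{\pi^-\pi^+}&=t_0+t_1+t_2, & t_{\pi^0\pi^0}&=t_0-2t_2,\nonumber\\
t_{\pi^-K^+}&=t_{1/2}+t_{3/2}, & \sqrt2\,t_{\pi^0K^0}&=2t_{3/2}-t_{1/2},
\end{align}
where $t_1$ is odd and $t_0,t_2$ are even under exchange of the pion momenta.
For $P_1$ soft, Table~\ref{tab:soft} gives
\begin{align}
(t_0,t_1,t_2)&=-\frac{A_\pi}{f}\left(\frac23,\ \frac12,\ -\frac16\right),
\label{isopi}\\
(t_{1/2},t_{3/2})&=\frac{A_K}{\sqrt2f}\left(\frac43,\ -\frac13\right).
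\label{isok}
\end{align}
In both cases the exotic amplitude is $-1/4$ of the one with the isospin of the
scalar meson. A $d\bar d$ or $d\bar s$ pair hadronized with vacuum quantum
numbers has no exotic component, so that mechanism alone cannot satisfy the
Ward identities.

\subsection{Final state interaction}

To reach the physical region we use $s$ and
\begin{equation}
z=\frac{(p_D+p_2)^2-(p_D+p_1)^2}{M_B^2-M_D^2}
=\frac{\Delta}{s}+r\beta\cos\theta .
\label{z}
\end{equation}
Here $\Delta=m_2^2-m_1^2$, $\theta$ is the angle between $P_1$ and $D^0$ in the
rest frame of the pair, and
\begin{equation}
r(s)=\frac{\lambda^{1/2}(M_B^2,M_D^2,s)}{M_B^2-M_D^2},\quad
\beta=\frac{\lambda^{1/2}(s,m_1^2,m_2^2)}{s},
\end{equation}
with $\lambda$ the K\"all\'en function. A massless $P_1$ is soft at
$(s,z)=(\Delta,1)$, and a massless $P_2$ at $(-\Delta,-1)$. As is customary in
$K_{\ell3}$ decay, we impose Table~\ref{tab:soft} at these points with the
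physical masses.

We now make our dynamical assumption. For $M_{\rm inv}\lesssim1$ GeV the pair
is produced at a point, in $S$ or $P$ wave, and only the two light mesons
rescatter. More precisely, each isospin amplitude is
\begin{equation}
t=U(s)+z\,W(s),
\label{hyp}
\end{equation}
where $U$ and $W$ have only the unitarity cut in $s$, and the production vertex
contains no factor that grows with $s$. Exchanges in the $D^0P_i$ channels are
omitted, as in Refs.~\cite{lxo,daub,alba}. This is a model, and we test it in
Sec.~\ref{sec:num}.

By Eq.~(\ref{z}), $t=S+P\cos\theta$ with
\begin{equation}
S=U+\frac{\Delta}{s}\,W,\qquad P=r\beta\,W .
\end{equation}
Unitarity gives $S(s+i0)=e^{2i\delta_S}S(s-i0)$, and likewise for $W$ with
$\delta_P$. Let $\Omega_S$ and $\Omega_P$ be the Omn\`es functions~\cite{omnes}
of these phase shifts, equal to 1 at $s=0$. The ratios $S/\Omega_S$ and
$W/\Omega_P$ have no cut, and our condition on the vertex means that they are
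bounded at infinity. By Liouville's theorem $W/\Omega_P$ is a constant $b$. The
only singularity of $S/\Omega_S$ is then a pole at $s=0$ with residue
$b\Delta$, so that
\begin{equation}
S=\left(a+b\,\frac{\Delta}{s}\right)\Omega_S(s),\qquad
P=b\,r\beta\,\Omega_P(s).
\label{sol}
\end{equation}
At the two soft points, Eq.~(\ref{hyp}) equals $(a\pm b)\Omega_S(\pm\Delta)$.
This holds also for $\Delta=0$. Both constants are therefore fixed:
\begin{equation}
a,\,b=\frac12\left[\frac{t^{(1)}}{\Omega_S(\Delta)}
\pm\frac{t^{(2)}}{\Omega_S(-\Delta)}\right].
\label{ab}
\end{equation}

With coupled channels $\Omega_S$ is a matrix and $a,b$ are vectors. For
$\pi\pi$--$K\bar K$ both channels have $\Delta=0$, and
$a=(t^{(1)}+t^{(2)})/2$. For $\pi\eta$--$K\bar K$ this formula still gives the
kaon component $a_K$. The $\pi\eta$ constants then solve the two linear
equations $\Omega_{11}(\pm\Delta)(a\pm b)+\Omega_{12}(\pm\Delta)a_K=t^{(1,2)}$.

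Labeling the $S$-wave functions by isospin, Eqs.~(\ref{isopi}), (\ref{sol}) and
(\ref{ab}) give in the elastic region
\begin{align}
t_{\pi^-\pi^+}&=-\frac{A_\pi}{f}\left[\frac23\Omega_0-\frac16\Omega_2
+\frac12r\beta\,\Omega_P\cos\theta\right],\label{pm}\\
t_{\pi^0\pi^0}&=-\frac{A_\pi}{f}\left[\frac23\Omega_0+\frac13\Omega_2\right].
\label{zz}
\end{align}
These need only chiral $SU(2)$, and they include $W$ exchange. For $K\pi$ we
define $\bar\Omega_I=\Omega_I(s)/\Omega_I(\Delta)$. Neglecting the small entry
$E/(2f)$ of Table~\ref{tab:soft},\footnote{$Br(\bar B^0\to D_s^+K^-)
=2.7\times10^{-5}$~\cite{pdg} implies $|E/C|\simeq1/4$.} we find
\begin{align}
S_{\pi^-K^+}&=\frac{A_K}{\sqrt2f}\left(1+\frac\Delta s\right)
\left[\frac23\bar\Omega_{1/2}-\frac16\bar\Omega_{3/2}\right],\label{kp}\\
S_{\pi^0K^0}&=-\frac{A_K}{2f}\left(1+\frac\Delta s\right)
\left[\frac23\bar\Omega_{1/2}+\frac13\bar\Omega_{3/2}\right].\label{kz}
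\end{align}

The connection with Ref.~\cite{lxo} is clearest in the $SU(3)$ limit, where the
$S$-wave vertex is $(t^{(1)}+t^{(2)})/2$. Inserting Eq.~(\ref{two}) in
Eq.~(\ref{soft}) and averaging over which meson is soft, we get, in terms of the
usual meson matrix $\Phi$,
\begin{align}
{\cal V}_{\bar B^0}&=\frac{C(\Phi^2)_{22}-E(\Phi^2)_{11}
-(C-E)\Phi_{11}\Phi_{22}}{2\sqrt2f},\label{v0}\\
{\cal V}_{\bar B^0_s}&=\frac{C(\Phi^2)_{23}-(C-E)\Phi_{11}\Phi_{23}}{2\sqrt2f}.
\end{align}
The amplitude for a pair is the coefficient of its monomial, doubled for
identical mesons. The first term in each line is the vertex of Ref.~\cite{lxo},
whose constant is now known: $V_P=C/(2\sqrt2f)$. The last term carries the
exotic isospin, and it is present even for $E=0$.

Dividing three-body by two-body phase space, the mass distribution is
\begin{equation}
\frac{dBr}{dM_{\rm inv}}=Br_m\,\frac{r(s)}{r(m_m^2)}\,
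\frac{M_{\rm inv}\,\beta}{8\pi^2}\,\frac{|S|^2+\frac13|P|^2}{|A_m|^2},
\label{rate}
\end{equation}
where $Br_m$ is the branching fraction for $A_m$, $m=\pi,\eta,K$. There is an
additional factor $1/2$ for $\pi^0\pi^0$.

\section{Numerical results}\label{sec:num}

Our rates are normalized by~\cite{pdg}
\begin{align}
Br_\pi&=(2.67\pm0.09)\times10^{-4},\nonumber\\
Br_\eta&=(2.56\pm0.12)\times10^{-4},\nonumber\\
Br_K&=(4.3\pm0.9)\times10^{-4}.
\end{align}
All the numbers below are evaluations of closed formulas with published inputs.

We begin with the vector mesons, and identify $\Omega_P$ with the normalized
vector form factor. For a narrow resonance, the definition of its decay constant
gives $\int ds\,\beta^3|\Omega_P|^2=24\pi^2f_\rho^2$ for $\pi^+\pi^-$ and
$32\pi^2f_{K^*}^2/f_+(0)^2$ for $K^+\pi^-$. The latter channel is $2/3$ of the
$K^{*0}$ width. Equation~(\ref{rate}) then yields
\begin{align}
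\frac{Br(D^0\rho^0)}{Br_\pi}&=\frac{f_\rho^2}{8f^2}\,
\frac{r^3(m_\rho^2)}{r(m_\pi^2)}=0.61,\label{rho}\\
\frac{Br(D^0K^{*0})}{Br_K}&=
\frac{2f_{K^*}^2\,r^3(m_{K^*}^2)/r(m_K^2)}{9f^2f_+(0)^2\,\Omega_{1/2}(\Delta)^2}
=0.69 .
\end{align}
We have used $f_\rho=213$ MeV, $f_{K^*}=204$ MeV~\cite{bsz}, and the $K_{\ell3}$
values $f_+(0)=0.97$ and $\Omega_{1/2}(\Delta)=1.22$~\cite{pdg,kl3}. The
results, shown in Table~\ref{tab:br}, are below experiment. The measured
amplitudes are larger than ours by 40\% and 20\%.

For the $f_0(500)$ and the $\kappa$ we need $\Omega_I$ only at low energy. With
$w=\sqrt{s-(m_1+m_2)^2}$ we approximate it by
\begin{equation}
\Omega_I=N\,\frac{(1-i\alpha w)(1+cs)}{\mu^2-w^2-i\gamma w},
\qquad I=0,\ \tfrac12 .
\label{jost}
\end{equation}
The constants are fixed as follows:
\begin{itemize}
\item $\mu$ and $\gamma$ by the poles at $441-272i$ MeV~\cite{ccl} and
$648-280i$ MeV~\cite{rodas};
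\item $\alpha$ by the scattering lengths $0.220/m_\pi$~\cite{cgl} and
$0.224/m_\pi$~\cite{buttiker};
\item $c$, which represents higher states, by the pion scalar radius
$\langle r^2\rangle=0.61$ fm$^2$~\cite{cgl} and by $\Omega_{1/2}(\Delta)$;
\item $N$ by $\Omega_I(0)=1$.
\end{itemize}
In GeV units, $(N,\alpha,c,\mu^2,\gamma)$ equals
\begin{align}
I=0:&\quad(0.331,\ 1.815,\ 0.485,\ 0.2436,\ 0.634),\nonumber\\
I=\tfrac12:&\quad(0.624,\ 1.849,\ 0.13,\ 0.3678,\ 0.925).
\end{align}
The approximation deteriorates at the upper end of the range: at 0.85 GeV the
$\pi\pi$ phase is about $20^\circ$ too small. For the weakly repulsive exotic
waves we take $\Omega_I\propto1-i\alpha w$, with $\alpha=0.4$ for $I=2$ and
$0.3$ for $I=3/2$. This reproduces their phases within a few degrees.

\begin{table}[t]
\caption{Modulus and phase of Eq.~(\ref{jost}), and $S$-wave distributions
$dBr/dM_{\rm inv}$ in units of $10^{-4}$ GeV$^{-1}$.}
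\label{tab:spec}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$M_{\rm inv}$ [GeV] & $|\Omega_0|$ & phase & $\pi^+\pi^-$ & $\pi^0\pi^0$\\ \hline
0.35 & 1.57 & $13^\circ$ & 0.68 & 0.74\\
0.45 & 1.70 & $29^\circ$ & 1.44 & 1.34\\
0.55 & 1.66 & $46^\circ$ & 1.97 & 1.57\\
0.65 & 1.51 & $58^\circ$ & 2.15 & 1.49\\
0.75 & 1.35 & $67^\circ$ & 2.14 & 1.32\\
0.85 & 1.22 & $73^\circ$ & 2.11 & 1.16\\ \hline
$M_{\rm inv}$ [GeV] & $|\Omega_{1/2}|$ & phase & $\pi^-K^+$ & $\pi^0K^0$\\ \hline
0.70 & 1.93 & $16^\circ$ & 1.45 & 1.54\\
0.80 & 1.94 & $32^\circ$ & 2.26 & 2.12\\
0.90 & 1.80 & $44^\circ$ & 2.45 & 2.08
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab:spec} lists the distributions that follow from
Eqs.~(\ref{pm})--(\ref{kz}). Adding its entries, with bins of 0.1 GeV, we obtain
\begin{align}
Br[\bar B^0\to D^0(\pi^+\pi^-)_S]&=1.05\times10^{-4},\label{sig}\\
Br[\bar B^0\to D^0(\pi^0\pi^0)_S]&=0.76\times10^{-4},\\
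Br[\bar B^0_s\to D^0(\pi^-K^+)_S]&=0.62\times10^{-4},\label{kap}\\
Br[\bar B^0_s\to D^0(\pi^0K^0)_S]&=0.57\times10^{-4},
\end{align}
for $M_{\rm inv}<0.9$ GeV in the $\pi\pi$ case and $M_{\rm inv}<0.95$ GeV in the
$K\pi$ case. Equation~(\ref{sig}) lies between the Belle and LHCb results for
the $f_0(500)$. Those refer to a resonance term in an isobar fit, so the
correspondence with our mass interval is approximate. For the $K\pi$ $S$ wave
LHCb finds about $2\times10^{-4}$~\cite{lhcbkpi}. This includes the
$K_0^*(1430)$ region, and a value restricted to low masses would test
Eq.~(\ref{kap}).

The neutral to charged ratios are 0.7 for $\pi\pi$ and 0.9 for $K\pi$, and both
exceed 1 near threshold. A $q\bar q$ source gives $1/2$ at all masses. These
ratios do not depend on the two-body input, and they probe the exotic
components in Eqs.~(\ref{isopi}) and (\ref{isok}).

Equation~(\ref{pm}) also fixes the phase between the two waves. The
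forward--backward asymmetry is ${\rm Re}(SP^*)/(|S|^2+|P|^2/3)$. It is positive
between threshold and the $\rho$, which means that the $\pi^+$ tends to be the
faster pion in the $\bar B^0$ frame.

For the states near 1 GeV we need chiral $SU(3)$, and our numbers are rougher
estimates. Let $\Gamma^n$ and $\Gamma^s$ be the coupled channel form factors of
$(\bar uu+\bar dd)/2$ and $\bar ss$. At leading order their (pion, kaon)
components at $s=0$ are $(1,\frac12)$ and $(0,1)$. The isoscalar part of
Eq.~(\ref{v0}) has components $(\frac23,\frac14)$ in units of $-A_\pi/f$. Hence
\begin{equation}
S_{I=0}=-\frac{A_\pi}{f}\left(\frac23\Gamma^n-\frac1{12}\Gamma^s\right).
\end{equation}
In this normalization the $f_0(980)$ couples to the two operators with
$|c_n|\simeq82/\sqrt2$ MeV and $|c_s|\simeq146$ MeV, with errors of
30--40\%~\cite{moussallam}. Treating the resonance as narrow,
\begin{equation}
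Br[\bar B^0\to D^0f_0(980)]\simeq Br_\pi\,\frac{r(m_{f_0}^2)}{f^2}
\left|\frac23c_n-\frac1{12}c_s\right|^2 .
\end{equation}
With $Br(f_0\to\pi^+\pi^-)=0.46$~\cite{lhcb13} and the relative phase of the
couplings left free, the product branching fraction is
$(1.0$--$3.5)\times10^{-5}$.

The Cabibbo suppressed $\bar B^0_s$ vertex is Eq.~(\ref{v0}) with the index 2
replaced by 3, times $\tan\theta_c$. Its isoscalar $\pi\pi$--$K\bar K$ part gives
\begin{equation}
S_{I=0}=\frac{\tan\theta_c}{2\sqrt2f}\left(C\,\Gamma^s-E\,\Gamma^n\right).
\end{equation}
The competing topologies thus have fixed weights, and at the $f_0(980)$ the
second term is a 10\% correction. Without it,
\begin{equation}
Br[\bar B^0_s\to D^0f_0(980)]\simeq Br_K\tan^2\theta_c\,
\frac{|c_s|^2}{8f^2}\,\frac{r(m_{f_0}^2)}{r(m_K^2)} .
\end{equation}
The product branching fraction is $3.2\times10^{-6}$, or $2.2\times10^{-6}$ if
$f$ is replaced by $f_K=110$ MeV. This is at the level of the LHCb limit,
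$3.1\times10^{-6}$~\cite{lhcbf0}, and well above the central perturbative QCD
value, $0.5\times10^{-6}$~\cite{xing}.

For the $a_0(980)$ we use the isovector part of Eq.~(\ref{v0}), that is, we
neglect $\Delta$. Its $\pi\eta$ and kaon components are in the ratio
$2\sqrt{2/3}=1.63$. The scalar form factor of Ref.~\cite{alba} has nearly the
same ratio, $0.87/0.56=1.55$ for the upper normalizations adopted there. Thus
\begin{equation}
S_{\pi^0\eta}\simeq-\frac{A_\eta}{2f}\,
\frac{\Gamma_{\pi\eta}(s)}{\Gamma_{\pi\eta}(0)} .
\end{equation}
Equations (2.9), (4.5) and (5.3) of that paper, with the $J/\psi$ momentum taken
at $M_{\rm inv}=0.95$ GeV, imply
$\int ds\,\beta|\Gamma_{\pi\eta}|^2\simeq1.3$--$3.5$ GeV$^2$ below 1.1 GeV. The
spread reflects the poorly known $\pi\eta$ phase. Equation~(\ref{rate}) turns
this into $(0.8$--$2.1)\times10^{-4}$.

\begin{table}[t]
\caption{Branching fractions in units of $10^{-5}$. The $f_0$ entries include
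the decay into $\pi^+\pi^-$. Experimental errors are added in quadrature, and
those of Belle are statistical only. Our values do not show the model
uncertainty discussed in the text.}
\label{tab:br}
\begin{ruledtabular}
\begin{tabular}{lcl}
Mode & This work & Experiment\\ \hline
$\bar B^0\to D^0f_0(500)$ & 10.5 & $11.2\pm2.4$~\cite{lhcbpipi}\\
 & & $6.8\pm0.8$~\cite{belle}\\
$\bar B^0\to D^0f_0(980)$ & 1.0--3.5 & $1.3\pm0.5$~\cite{lhcbpipi}\\
 & & $0.8\pm0.4$~\cite{belle}\\
$\bar B^0\to D^0(\pi^0\eta)_S$ & 8--21 & \\
$\bar B^0_s\to D^0(\pi^-K^+)_S$ & 6.2 & \\
$\bar B^0_s\to D^0f_0(980)$ & 0.2--0.3 & $0.17\pm0.11$~\cite{lhcbf0}\\
$\bar B^0\to D^0\rho^0$ & 16 & $32\pm2$~\cite{pdg}\\
$\bar B^0_s\to D^0K^{*0}$ & 30 & $44\pm6$~\cite{pdg}
\end{tabular}
\end{ruledtabular}
\end{table}

We come finally to the accuracy. Equation~(\ref{hyp}) is not the first term of
a controlled expansion. Physical pions have energies of order 1 GeV or more in
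the $D^0$ frame, so even the corrections to Eq.~(\ref{ct}) can be much larger
than in kaon decays. For very heavy quarks the dependence on $z$ away from the
end points would be governed by two-meson distribution
amplitudes~\cite{mantry,polyakov}.

Moreover, $D^*$ and $B^*$ exchanges vanish at the soft points but grow quickly
away from them. They accompany a slow $\pi^+$ or $\pi^0$, and can therefore
change the neutral to charged ratios too. They are absent for a slow $\pi^-$,
because the $D^0\pi^-$ and $\bar B^0_{(s)}\pi^+$ channels are exotic. Suppose we
keep only this safest condition, which for $\pi^+\pi^-$ reads $a+b=1$ in units
of $-A_\pi/f$. The measured $\rho$ rate and Eq.~(\ref{rho}) give $|b|=0.70$, and
so
\begin{equation}
|a|\ge1-|b|=0.30,
\end{equation}
to be compared with $a=1/2$ in Eq.~(\ref{pm}). An $S$ wave is still required,
but its rate could be almost three times smaller. From this and from the vector
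modes we estimate that the absolute rates are good to a factor of two or three.
The agreement of Eq.~(\ref{sig}) with LHCb is closer than the method can
guarantee.

\section{Conclusions}

We have related $\bar B^0$ and $\bar B^0_s$ decay into $D^0$ and a pair of
pseudoscalars to the decays with a single pseudoscalar. The soft pion entries
of Table~\ref{tab:soft}, the threshold relations (\ref{ct}) and the isospin
content (\ref{isopi}), (\ref{isok}) follow from QCD with massless $u$ and $d$
quarks. They show that the vertex obtained by hadronizing a $q\bar q$ pair is
incomplete.

With pointlike production and rescattering of the light pair, these relations
fix the amplitude completely, through Eqs.~(\ref{sol}) and (\ref{ab}). The
chiral unitary and dispersive descriptions~\cite{lxo,daub,alba,heuser} take the
production strengths from three-body data, and are more precise where such data
exist. Here the strengths are predicted, together with the phase between $S$
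and $P$ waves and the weight of $W$ exchange. The five rates of
Table~\ref{tab:br} that can be compared with experiment span two orders of
magnitude, and they are reproduced within about a factor of two.

The main limitation is the neglect of exchanges in the crossed channels.
Table~\ref{tab:soft} remains valid when they are included, and can provide
subtraction constants for a dispersive treatment of the whole Dalitz plot. On
the experimental side, the most informative measurements would be the low mass
$K\pi$ $S$ wave in $\bar B^0_s\to D^0\pi^-K^+$ and the spectra of
$\bar B^0\to D^0\pi^0\pi^0$ and $\bar B^0\to D^0\pi^0\eta$.

\begin{thebibliography}{99}
\bibitem{lhcbpsi} R.~Aaij {\it et al.} (LHCb), Phys. Lett. B {\bf 698}, 115
(2011); Phys. Rev. D {\bf 90}, 012003 (2014).
\bibitem{liang} W.~H.~Liang and E.~Oset, Phys. Lett. B {\bf 737}, 70 (2014).
\bibitem{npa} J.~A.~Oller and E.~Oset, Nucl. Phys. A {\bf 620}, 438 (1997).
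\bibitem{lxo} W.~H.~Liang, J.~J.~Xie and E.~Oset, arXiv:1501.00088.
\bibitem{belle} A.~Kuzmin {\it et al.} (Belle), Phys. Rev. D {\bf 76}, 012006
(2007); scalar rates as quoted in Ref.~\cite{lxo}.
\bibitem{lhcbpipi} R.~Aaij {\it et al.} (LHCb), Phys. Rev. D {\bf 92}, 032002
(2015).
\bibitem{lhcbkpi} R.~Aaij {\it et al.} (LHCb), arXiv:1407.7574; Phys. Rev. D
{\bf 90}, 072003 (2014).
\bibitem{lhcbf0} R.~Aaij {\it et al.} (LHCb), JHEP {\bf 08}, 005 (2015).
\bibitem{daub} J.~T.~Daub, C.~Hanhart and B.~Kubis, arXiv:1508.06841.
\bibitem{alba} M.~Albaladejo, J.~T.~Daub, C.~Hanhart, B.~Kubis and
B.~Moussallam, arXiv:1611.03502.
\bibitem{heuser} L.~A.~Heuser {\it et al.}, arXiv:2607.25764.
\bibitem{du} M.~L.~Du {\it et al.}, arXiv:1712.07957.
\bibitem{hilbert} J.~Chakrabortty, S.~Chakraborty and S.~Karmakar,
arXiv:2608.11118.
\bibitem{zou} Z.~T.~Zou, Y.~Li and X.~Liu, Phys. Rev. D {\bf 95}, 016011 (2017).
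\bibitem{xing} Y.~Xing and Z.~P.~Xing, arXiv:1903.04255.
\bibitem{ct} C.~G.~Callan and S.~B.~Treiman, Phys. Rev. Lett. {\bf 16}, 153
(1966).
\bibitem{weinberg} S.~Weinberg, Phys. Rev. Lett. {\bf 17}, 336 (1966).
\bibitem{hara} Y.~Hara and Y.~Nambu, Phys. Rev. Lett. {\bf 16}, 875 (1966).
\bibitem{buchler} M.~B\"uchler, G.~Colangelo, J.~Kambor and F.~Orellana,
hep-ph/0102287.
\bibitem{colangelo} P.~Colangelo, F.~De~Fazio, G.~Nardulli, N.~Paver and
Riazuddin, hep-ph/9901264.
\bibitem{suzuki} M.~Suzuki, hep-ph/0007322.
\bibitem{grinstein} B.~Grinstein and D.~Pirjol, hep-ph/0505155.
\bibitem{omnes} R.~Omn\`es, Nuovo Cim. {\bf 8}, 316 (1958).
\bibitem{pdg} S.~Navas {\it et al.} (Particle Data Group), Phys. Rev. D
{\bf 110}, 030001 (2024).
\bibitem{bsz} A.~Bharucha, D.~M.~Straub and R.~Zwicky, JHEP {\bf 08}, 098 (2016).
\bibitem{kl3} M.~Antonelli {\it et al.}, Eur. Phys. J. C {\bf 69}, 399 (2010).
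\bibitem{ccl} I.~Caprini, G.~Colangelo and H.~Leutwyler, Phys. Rev. Lett.
{\bf 96}, 132001 (2006).
\bibitem{rodas} J.~R.~Pel\'aez and A.~Rodas, Phys. Rev. Lett. {\bf 124}, 172001
(2020).
\bibitem{cgl} G.~Colangelo, J.~Gasser and H.~Leutwyler, Nucl. Phys. B
{\bf 603}, 125 (2001).
\bibitem{buttiker} P.~B\"uttiker, S.~Descotes-Genon and B.~Moussallam, Eur.
Phys. J. C {\bf 33}, 409 (2004).
\bibitem{moussallam} B.~Moussallam, arXiv:1110.6074.
\bibitem{lhcb13} R.~Aaij {\it et al.} (LHCb), arXiv:1301.5347.
\bibitem{mantry} S.~Mantry, D.~Pirjol and I.~W.~Stewart, Phys. Rev. D {\bf 68},
114009 (2003).
\bibitem{polyakov} M.~V.~Polyakov, Nucl. Phys. B {\bf 555}, 231 (1999).
\end{thebibliography}

\end{document}
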